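\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Well-orderedness of rates of growth]
{A short proof of Fujiwara's well-orderedness theorem for rates of growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an equationally Noetherian group with a non-elementary
acylindrical action on a hyperbolic space, such that every finite generating
set has a hyperbolic element of uniformly bounded word length. Fujiwara proved
that the growth rates of $G$ form a well-ordered set. We give a short proof of
this theorem and of its stronger form for WPD elements. It rests on one
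inequality, $|S^n|^2\le C|S^{2n+b}|$, with $C$ and $b$ independent of the
generating set $S$, which we prove by counting the leaves of a coarse tree.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Definitions and results}
All generating sets in this paper are finite and symmetric. If $S$ generates a
group $G$, we write $S^n$ for the ball of radius $n$ about the identity in the
word metric, and put
$$\beta_n(G,S)=|S^n|,\qquad e(G,S)=\lim_{n\to\infty}\beta_n(G,S)^{1/n}.$$
The number $e(G,S)$ is the \emph{growth rate}. Let $\xi(G)\subset\R$ be the
set of growth rates of all the generating sets of $G$.

Fujiwara and Sela \cite{FS} proved that $\xi(G)$ is well-ordered when $G$ is a
non-elementary hyperbolic group; see \cite{L} for an exposition. Fujiwara
extended this as follows. The terms are recalled in Sections \ref{s.acyl} and
\ref{s.EN}.

\begin{thm}[{\cite[Theorem 1.1]{F}}]\label{main}
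Let $G$ be an equationally Noetherian group with a non-elementary acylindrical
action on a $\delta$-hyperbolic space. Let $M$ be an integer such that $S^M$
contains a hyperbolic element for every generating set $S$ of $G$. Then
$\xi(G)$ is well-ordered.
\end{thm}

We give a new proof of this theorem. The same proof gives the stronger
\cite[Theorem 3.1]{F}, in which acylindricity is replaced by a condition on one
element of $S^M$ (Theorem \ref{main.wpd}). We do not use any result of
\cite{F} or \cite{FS}. The action enters only through the following estimate,
which does not require equational Noetherianity.

\begin{thm}[Uniform bound on balls, see Proposition \ref{key}]\label{balls}
Fix an integer $M\geq 1$ and a non-elementary acylindrical action of a group
$G$ on a $\delta$-hyperbolic space. There are constants $C,b$ such that
$$e(G,S)^n\le\beta_n(G,S)\le C\,e(G,S)^{n+b}$$
for all $n\ge1$ and all generating sets $S$ for which $S^M$ contains a
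hyperbolic element.
\end{thm}

The proof in \cite{F} has two geometric parts. The first bounds $|S|$ in terms
of $e(G,S)$, following \cite{AL}, by constructing primitive hyperbolic
elements and free subgroups of large rank. The second shows that the growth
rate is continuous along a sequence converging to a limit group. It constructs
separators with a small cancellation property, discards forbidden elements,
and proves that arbitrarily long products of the remaining ones are distinct.

Theorem \ref{balls} replaces both parts: take $n=1$ for the first, and let
$n\to\infty$ for the second. To prove it we multiply just two subsets of a
ball, using one hyperbolic element and one generator. We need no primitive
elements, small cancellation words or local-to-global argument. The base point
is arbitrary, and we never have to know how far $S$ moves it.

Several ideas come from earlier work. The use of equational Noetherianity is
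that of \cite{FS,F}. An upper bound of the shape in Theorem \ref{balls} can be
read off from \cite[Section 4.5]{F}, applied to a constant sequence, so our
contribution is its proof. The fact that a binary tree has more leaves than
branch points also underlies the count of forbidden elements in
\cite[Lemma 4.6]{F}. Our use of it is closer to the count of trifurcations by
Burton and Keane \cite{BK}; for related statements about finite subsets of
hyperbolic spaces see \cite{H,CS}.

Inserting short elements to obtain supermultiplicativity is a known method as
well. Yang \cite{Y} used it for proper actions with a strongly contracting
element. For a fixed word metric on an acylindrically hyperbolic group,
Schesler \cite{Sc} obtained supermultiplicativity with a linear loss. Ding and
Yang \cite{DY} gave subexponential bounds on $\beta_n(G,S)/e(G,S)^n$, and asked
whether this ratio is bounded for mapping class groups. Theorem \ref{balls}
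shows that it is bounded for every generating set $S$ of an acylindrically
hyperbolic group, since $M$ may be chosen after $S$.

\subsection{Acylindrical actions}\label{s.acyl}
Hyperbolic spaces are geodesic but need not be proper, and actions are by
isometries. We write $|x-y|$ for the distance between two points.

\begin{definition}[Acylindricity, \cite{Bo}]
An action of $G$ on $X$ is \emph{acylindrical} if there are functions $R,Q$
such that, whenever $\epsilon>0$ and $|x-y|\ge R(\epsilon)$, at most
$Q(\epsilon)$ elements of $G$ move both $x$ and $y$ by at most $\epsilon$.
\end{definition}

An action on a hyperbolic space is \emph{non-elementary} if its limit set has
more than two points. Groups that admit a non-elementary acylindrical action
on a hyperbolic space are called \emph{acylindrically hyperbolic} \cite{O}.

\subsection{Equational Noetherianity}\label{s.EN}

\begin{definition}[Equationally Noetherian]
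A group $G$ is \emph{equationally Noetherian} if every subset $\Sigma$ of a
finitely generated free group $F$ has a finite subset $\Sigma_0$ such that any
homomorphism $F\to G$ that kills $\Sigma_0$ also kills $\Sigma$.
\end{definition}

\section{Geometry of a WPD element}

The material in this section is standard. We include proofs because we need
constants that do not depend on the hyperbolic element. Throughout, $G$ acts
on a $\delta$-hyperbolic space $X$, with $\delta>0$. For real numbers,
$u=v\pm c$ means $|u-v|\le c$.

\subsection{Hyperbolic isometries and axes}
The Gromov product is $(x,y)_w=\frac12(|x-w|+|y-w|-|x-y|)$. For a constant
$\kappa$ depending only on $\delta$, we have the four-point inequality in its
two equivalent forms:
\begin{gather}
(x,y)_w\ge\min\{(x,z)_w,(z,y)_w\}-\kappa,\label{hyp1}\\
|x-y|+|z-w|\le\max\{|x-z|+|y-w|,\ |y-z|+|x-w|\}+2\kappa.\label{hyp2}
\end{gather}

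An isometry $g$ is \emph{hyperbolic} if its translation length
$\lambda(g)=\lim_n|x-g^nx|/n$ is positive. It then has two fixed points
$g^{\pm\infty}\in\partial X$. By an \emph{axis} of $g$ we mean a quasi-geodesic
line from $g^{-\infty}$ to $g^{+\infty}$, each of whose compact subpaths is
within Hausdorff distance $10\delta$ of a geodesic with the same ends. The
$10\delta$-axes of \cite{F} have this property.

The next lemma describes the projection to an axis. In a tree it holds with
$\kappa=0$, provided that (d) is restricted to $h(x)\ne h(y)$.

\begin{lemma}[Heights]\label{height}
The constant $\kappa=\kappa(\delta)>0$ can be chosen so that the following
holds. For every hyperbolic isometry $g$, with $\lambda=\lambda(g)$, there are
a map $\gamma:\R\to X$ running from $g^{-\infty}$ to $g^{+\infty}$ and a map
$h:X\to\R$ with the properties below. Here $t,u\in\R$, $j\in\Z$, $x,y,z\in X$,
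and $I(x,y)\subset\R$ is the closed interval between $h(x)$ and $h(y)$.
\begin{enumerate}
\item[(a)] $|\gamma(t)-\gamma(u)|=|t-u|\pm\kappa$ and
$h(\gamma(t))=t\pm\kappa$. Every axis of $g$ has a point within $\kappa$ of
$\gamma(t)$.
\item[(b)] $|g^j\gamma(t)-\gamma(t+j\lambda)|\le\kappa$ and
$h(g^jx)=h(x)+j\lambda\pm\kappa$.
\item[(c)] $d(h(z),I(x,y))\le(x,y)_z+\kappa$.
\item[(d)] If $|h(x)-h(y)|\ge\kappa$, then
$(x,y)_{\gamma(t)}\le d(t,I(x,y))+\kappa$.
\item[(e)] If $x,y\in\gamma(\R)$, then $|z-\gamma(h(z))|\le(x,y)_z+\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\approx$ for equality, of numbers or of points, up to an error bounded
in terms of $\delta$. We use three basic facts.
\begin{itemize}
\item $(y,z)_x\approx d(x,[y,z])$ for every geodesic $[y,z]$.
\item Any two distinct points of $\partial X$ are joined by a map
$\gamma:\R\to X$ with $|\gamma(t)-\gamma(u)|\approx|t-u|$
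\cite[Proposition 5.2]{BS}.
\item The image of a compact interval under such a map is at Hausdorff
distance $\approx0$ from a geodesic with the same ends \cite[III.H.1.7]{BH}.
\end{itemize}

Take such a $\gamma$ from $g^{-\infty}$ to $g^{+\infty}$. By the third fact and
the thinness of quadrilaterals, every axis of $g$ and every translate
$g^j\gamma$ is at Hausdorff distance $\approx0$ from $\gamma$. Since
$g^j\gamma$ and $\gamma$ have the same direction, there are numbers $\tau_j$
with $g^j\gamma(t)\approx\gamma(t+\tau_j)$ for all $t$. They satisfy
$\tau_{i+j}\approx\tau_i+\tau_j$, so
$\tau_j\approx\lim_{m\to\infty}\tau_{mj}/m=j\lambda$. This is the first half
of (b).

Choose $h(x)$ so that $r(x):=|x-\gamma(h(x))|\le d(x,\gamma(\R))+\delta$. Then
(a) holds. A geodesic from $\gamma(h(x))$ to $\gamma(t)$ stays close to
$\gamma$, so the first fact gives $(\gamma(h(x)),\gamma(t))_x\approx r(x)$.
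That is,
\begin{equation}\label{dist1}
|x-\gamma(t)|\approx r(x)+|h(x)-t|.
\end{equation}
Apply this to both sides of
$|g^jx-\gamma(t+j\lambda)|\approx|x-\gamma(t)|$, and compare the values of $t$
at which the two resulting expressions are minimal. This gives the second half
of (b).

By the triangle inequality, $|x-y|$ is at most $r(x)+|h(x)-h(y)|+r(y)$, up to
a bounded error. On the other hand, \eqref{dist1} gives
$$|x-\gamma(h(y))|+|y-\gamma(h(x))|\approx r(x)+r(y)+2|h(x)-h(y)|.$$
Applying \eqref{hyp2} to the left side, we find $c=c(\delta)$ such that
\begin{equation}\label{dist2}
|x-y|\approx r(x)+|h(x)-h(y)|+r(y)\qquad\text{if }|h(x)-h(y)|\ge c.
\end{equation}

It remains to substitute these formulas in the Gromov products. In (c) we may
assume $d(h(z),I(x,y))\ge c$. Then \eqref{dist2} for $|x-z|$ and $|y-z|$,
together with the upper bound for $|x-y|$, shows that $(x,y)_z$ is at least
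$r(z)+d(h(z),I(x,y))$, up to a bounded error. In (d), with $\kappa\ge c$,
formulas \eqref{dist1} and \eqref{dist2} give
$(x,y)_{\gamma(t)}\approx d(t,I(x,y))$. In (e), formula \eqref{dist1} gives
$(x,y)_z\approx r(z)+d(h(z),I(x,y))$.
\end{proof}

We fix $\gamma$ and $h$ for each hyperbolic element, and call $h(x)$ the
\emph{height} of $x$. We also write $\gamma$ for $\gamma(\R)$.

\subsection{WPD elements}
The following is the quantitative form, used in \cite{F}, of the WPD condition
of Bestvina and Fujiwara \cite{BeF}.

\begin{definition}[$D$-WPD]
Let $D:(0,\infty)\to(0,\infty)$ be a function. A hyperbolic element $g\in G$ is
\emph{$D$-WPD} if it has an axis with this property: whenever $\epsilon>0$ and
$x,y$ are points of the axis with $|x-y|\ge D(\epsilon)\lambda(g)$, at most
$D(\epsilon)$ elements of $G$ move both $x$ and $y$ by at most $\epsilon$.
\end{definition}

Dividing the metric by $\kappa$ preserves acylindricity and replaces
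$D(\epsilon)$ by $D(\kappa\epsilon)$. So \emph{from now on we assume
$\kappa=1$}.

\begin{lemma}[The constant $N$]\label{N}
Let $g\in G$ be hyperbolic. Suppose that $g$ is $D$-WPD, or that the action is
acylindrical. There is an integer $N$, depending only on $D$ in the first case
and only on $R,Q$ in the second, such that:
\begin{itemize}
\item[$(W_N)$] $N\lambda\ge10$, and for each $t\in\R$ at most $N$ elements of
$G$ move both $\gamma(t)$ and $\gamma(t+N\lambda)$ by at most $40$.
\end{itemize}
\end{lemma}

\begin{proof}
Take an integer $K\ge\max\{D(42),3\}$ in the first case, and
$K\ge\max\{R(40)+1,Q(40)\}$ in the second. By Lemma \ref{height}(a), if
$|t-u|\ge K(\lambda+1)$, then at most $K$ elements move both $\gamma(t)$ and
$\gamma(u)$ by at most $40$. The $K+1$ elements $1,g,\dots,g^K$ move every
point of $\gamma$ by at most $K\lambda+2$, so $K\lambda>38$. Now $N=2K^2$
satisfies $N\geq K$ and $N\lambda\ge K(\lambda+1)$, and $(W_N)$ follows.
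\end{proof}

\subsection{Elementary closure}\label{s.E}
Let $E(g)$ be the stabilizer in $G$ of the set $\{g^{\pm\infty}\}$.
Equivalently, it consists of the elements that move $\gamma$ a finite Hausdorff
distance. Its limit set is $\{g^{\pm\infty}\}$, so $E(g)\ne G$ if the action is
non-elementary. If $g$ is WPD, in particular if it is $D$-WPD, then $E(g)$ is
virtually cyclic \cite[Lemma 6.5]{DGO}.

The pigeonhole argument below is the usual one; compare
\cite[Proposition 6]{BeF} and \cite[Section 2.3]{F}.

\begin{lemma}[Bounded projection]\label{proj}
If $g$ satisfies $(W_N)$ and $s\in G\setminus E(g)$, then $h(s\gamma)$ has
diameter at most $2N\lambda$.
\end{lemma}

\begin{proof}
Put $L=2N\lambda$, and suppose that $x,y\in s\gamma$ satisfy $h(x)=t$ and
$h(y)\ge t+L$. For $v\in[0,L]$, Lemma \ref{height}(d) gives
$(x,y)_{\gamma(t+v)}\le1$. By (e), translated by $s$, there is $\phi(v)\in\R$
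with
$$|\gamma(t+v)-s\gamma(\phi(v))|\le2.$$
By (a), $|\phi(v)-\phi(v')|=|v-v'|\pm6$. Let $\sigma\in\{1,-1\}$ be the sign of
$\phi(L)-\phi(0)$. Comparing $\phi(v)$ with $\phi(0)$ and with $\phi(L)$, we get
$\phi(v)=\phi(0)+\sigma v\pm12$. Hence
$$|\gamma(t+v)-s\gamma(\phi(0)+\sigma v)|\le15\qquad(0\le v\le L).$$

Put $f=sg^\sigma s^{-1}$. Let $0\le j\le N$ and $v\in\{0,N\lambda\}$. Using the
last inequality at $v$ and at $v+j\lambda$, and (b) twice, we obtain
$$|f^j\gamma(t+v)-g^j\gamma(t+v)|\le15+1+15+1\le40.$$
By $(W_N)$, two of the $N+1$ elements $g^{-j}f^j$ coincide. So $f^m=g^m$ for
some $m>0$. Then $s$ preserves $\{g^{\pm\infty}\}$, a contradiction.
\end{proof}

\section{Well-orderedness}

\subsection{Main theorem}
We prove Theorem \ref{main} together with the following.

\begin{thm}[{WPD version, \cite[Theorem 3.1]{F}}]\label{main.wpd}
Let $G$ be an equationally Noetherian group that is not virtually cyclic and
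acts on a $\delta$-hyperbolic space. Let $M$ be an integer and $D$ a function
such that $S^M$ contains a hyperbolic $D$-WPD element for every generating set
$S$ of $G$. Then $\xi(G)$ is well-ordered.
\end{thm}

The key step is the next proposition, which is proved in Section \ref{s.key}.

\begin{prop}\label{key}
Let $S$ be a generating set of a group $G$ acting on $X$. Suppose that
$g\in S^M$ is hyperbolic, satisfies $(W_N)$, and has $E(g)\ne G$. Put $C=4N$
and $b=12MN+2$. Then, for all $n\ge1$,
$$e(G,S)^n\le\beta_n(G,S)\le C\,e(G,S)^{n+b}.$$
\end{prop}

By Lemma \ref{N} and the first paragraph of Section \ref{s.E}, this implies
Theorem \ref{balls}. For the same reasons, under the hypotheses of Theorem
\ref{main} or Theorem \ref{main.wpd}, it applies to all generating sets with
the same $C$ and $b$.

\begin{proof}[Proof of Theorems \ref{main} and \ref{main.wpd}]
Suppose that there are generating sets $S_1,S_2,\dots$ whose growth rates
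$e_i=e(G,S_i)$ strictly decrease. Proposition \ref{key} with $n=1$ gives
$|S_i|\le Ce_1^{1+b}$. After passing to a subsequence, all the $S_i$ have the
same cardinality $\ell$. Let $F$ be a free group with a basis of $\ell$
elements, and let $f_i:F\to G$ be a homomorphism that maps this basis onto
$S_i$.

Since $F$ is countable, we may pass to a further subsequence so that each
$w\in F$ lies in $\ker f_i$ either for all large $i$ or for only finitely many
$i$. Let $\Sigma$ be the set of elements of the first kind, and let
$\Sigma_0\subset\Sigma$ be a finite set given by equational Noetherianity. Fix
$i$ so large that $f_i$ kills $\Sigma_0$. Then $f_i$ kills $\Sigma$.

Given $n$, choose $j>i$ so large that every element of $\ker f_j$ of length at
most $2n$ lies in $\Sigma$. If two words of length at most $n$ have the same
image under $f_j$, they then have the same image under $f_i$. Therefore
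$$e_i^{\,n}\le\beta_n(G,S_i)\le\beta_n(G,S_j)\le Ce_j^{\,n+b}
\le Ce_{i+1}^{\,n+b}.$$
Taking $n$-th roots and letting $n\to\infty$ gives $e_i\le e_{i+1}$, a
contradiction.
\end{proof}

\begin{remark}[Subgroups]
The proof does not use that the $S_i$ generate the same group. So if $G$ is
equationally Noetherian and $M,D$ are fixed, the numbers
$e(\langle S\rangle,S)$ form a well-ordered set, where $S$ runs over all finite
symmetric subsets of $G$ such that $\langle S\rangle$ is not virtually cyclic
and $S^M$ contains a hyperbolic $D$-WPD element. This recovers the theorem of
\cite[Section 6.1]{F}.
\end{remark}

\section{Upper bound on the size of balls}\label{s.key}

We prove Proposition \ref{key}. Since $E(g)\ne G$, we can fix
$s\in S\setminus E(g)$. Fix also any point $o\in X$, and put $k=3N$.

Here is the idea when $X$ is a tree. We translate half of the ball $S^n$ by a
short element to get a set $B$ such that all of $Bo$ projects to one point $p$
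of the axis of $g$. Then $g^{-k}Bo$, $Bo$ and $g^kBo$ leave $p$ in different
directions. So if $a^{-1}\in g^{-k}B$, the paths from $o$ to $aBo$ and to
$ag^kBo$ fork at $ap$. By WPD, at most $N$ elements $a$ give the same fork. A
tree has more leaves than forks, so at least $|B|/N$ of the sets $aB$ and
$ag^kB$ are pairwise disjoint. They provide $|B|^2/N$ elements of length about
$2n$.

\subsection{Moving points to a common height}
The first lemma is a variant of Behrstock's inequality \cite{Be} for the lines
$\gamma$ and $s\gamma$.

\begin{lemma}\label{common}
There is a partition $X=X_+\sqcup X_-$ such that each of the sets
$h(sg^kX_+)$ and $h(sg^{-k}X_-)$ has diameter at most $1$.
\end{lemma}

\begin{proof}
By Lemma \ref{proj}, applied to $s^{-1}$, there is $c\in\R$ with
$h(s^{-1}\gamma)\subset[c-2N\lambda,c+2N\lambda]$. Put $X_+=\{h\ge c\}$ and
$X_-=\{h<c\}$.

Suppose that $x,y\in g^kX_+$ and $|h(sx)-h(sy)|\ge1$. By Lemma
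\ref{height}(d), the point $z=s^{-1}\gamma(h(sx))$ satisfies $(x,y)_z\le1$. So
(c) and (b) give
$$h(z)\ge\min\{h(x),h(y)\}-2\ge c+3N\lambda-3>c+2N\lambda.$$
This is impossible, as $z\in s^{-1}\gamma$. For $x,y\in g^{-k}X_-$ the same
argument gives $h(z)<c-2N\lambda$, which is also impossible.
\end{proof}

\subsection{Counting branches}
The second lemma involves no group. Call a point $p\in X$ a \emph{fork} with
\emph{branches} $Y,Y'$ if $Y,Y'$ are disjoint non-empty subsets of $X$ and
$$(o,y)_p\le2,\qquad(o,y')_p\le2,\qquad(y,y')_p\le2$$
for all $y\in Y$ and $y'\in Y'$.

\begin{lemma}[Leaves]\label{leaves}
Let $P\subset X$ be a finite set of points at mutual distance greater than
$20$, each of which is a fork with two given branches. Then among these $2|P|$
branches there are $|P|$ that are pairwise disjoint.
\end{lemma}

\begin{proof}
Write $\|x\|=|o-x|$ and $(x,y)=(x,y)_o$. Branches at different forks are
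counted as different, even if they are equal as sets. The identities
$$(p,y)=\|p\|-(o,y)_p,\qquad(y,y')=\|p\|-(o,y)_p-(o,y')_p+(y,y')_p$$
show that
\begin{align}
(p,y)&\ge\|p\|-2&&\text{if $y$ is in a branch at $p$,}\label{b1}\\
(y,y')&\le\|p\|+2&&\text{if $y,y'$ are in different branches at $p$.}
\label{b2}
\end{align}

Let $Y$ be a branch at $p$. Say that $q\in P$ \emph{follows} $Y$ if $q\ne p$,
$\|q\|\ge\|p\|$, and $(q,y)\ge\|q\|-3$ for some $y\in Y$. In that case
\eqref{b1} and \eqref{hyp1} give $(p,q)\ge\|p\|-4$. Thus
$20<|p-q|\le\|q\|-\|p\|+8$, that is,
\begin{equation}\label{b3}
\|q\|>\|p\|+12.
\end{equation}

To each branch that has a follower, assign a follower closest to $o$. We claim
that this assignment is injective. Suppose that $q$ is assigned to two
different branches, $Y$ at $p$ and $Y'$ at $p'$, with $\|p\|\le\|p'\|$. Take
$y\in Y$ and $y'\in Y'$ with $(q,y),(q,y')\ge\|q\|-3$. By \eqref{hyp1} and
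\eqref{b3},
$$(y,y')\ge\|q\|-4>\|p'\|+8.$$
Hence $p\ne p'$ by \eqref{b2}, and
$$(p',y)\ge\min\{(p',y'),(y',y)\}-1\ge\|p'\|-3$$
by \eqref{b1}. So $p'$ follows $Y$. But $p'$ is closer to $o$ than $q$ is, which
contradicts the choice of $q$. This proves the claim.

Consequently at least $|P|$ branches have no follower. These are pairwise
disjoint. Indeed, suppose that different branches $Y$ at $p$ and $Y'$ at $p'$
meet, with $\|p\|\le\|p'\|$. Then $p\ne p'$, and \eqref{b1}, applied to $p'$
and a common point, shows that $p'$ follows $Y$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Write $\beta_n=\beta_n(G,S)$. The inequality $e(G,S)^n\le\beta_n$ follows from
$\beta_{mn}\le\beta_n^{\,m}$. For the upper bound we first show that
\begin{equation}\label{double}
\beta_{2n+b}\ge\beta_n^2/C\qquad\text{for all }n\ge1.
\end{equation}

\smallskip\noindent\emph{Step 1: constructing forks.}
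At least half of the elements of $S^n$ send $o$ into the same part $X_\pm$ of
Lemma \ref{common}. Multiplying them on the left by $sg^{\pm k}$, we obtain a
set $B\subset S^{n+kM+1}$ and a number $t$ with
$$|B|\ge\beta_n/2,\qquad h(Bo)\subset[t-1,t+1].$$
Put
$$A=(g^{-k}B)^{-1},\qquad B'=g^kB,\qquad p=\gamma(t),\qquad
q=\gamma(t-N\lambda).$$
The sets $A,B,B'$ have the same cardinality and lie in $S^{n+2kM+1}$. For
$a\in A$, $y\in Bo$ and $y'\in B'o$, Lemma \ref{height}(b) gives
$$h(a^{-1}o)=t-3N\lambda\pm2,\qquad h(y)=t\pm1,\qquad
h(y')=t+3N\lambda\pm2.$$
In particular $Bo$ and $B'o$ are disjoint. By (d), the Gromov product at $p$ of
any two of $a^{-1}o,y,y'$ is at most $2$. Translating by $a$, we see that
\emph{$ap$ is a fork with branches $aBo$ and $aB'o$}.

\smallskip\noindent\emph{Step 2: separating the forks.}
Put $\rho=|p-q|$. Since $h(p)=t\pm1$, property (d) also gives
$(a^{-1}o,p)_q\le1$. In other words,
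$$|o-aq|\le|o-ap|-\rho+2\qquad(a\in A).$$
Suppose that $a,a'\in A$ and $|ap-a'p|\le20$. Then
\begin{align*}
|o-aq|+|a'q-ap|&\le(|o-ap|-\rho+2)+(\rho+20)=|o-ap|+22,\\
|o-a'q|+|aq-ap|&\le(|o-a'p|-\rho+2)+\rho\le|o-ap|+22.
\end{align*}
By \eqref{hyp2}, $|aq-a'q|+|o-ap|\le|o-ap|+24$. So $a^{-1}a'$ moves both $p$
and $q$ by at most $24$. By $(W_N)$, for each $a$ there are at most $N$ such
$a'$.

Let $A_0\subset A$ be maximal such that $|ap-a'p|>20$ for all distinct
$a,a'\in A_0$. It follows that $|A_0|\ge|A|/N=|B|/N$.

\smallskip\noindent\emph{Step 3: counting.}
Apply Lemma \ref{leaves} to $P=A_0p$. Among the sets $aBo$ and $aB'o$ with
$a\in A_0$, there are $|A_0|$ that are pairwise disjoint. The corresponding
subsets $aB$ or $aB'$ of $G$ are then pairwise disjoint too. Each has $|B|$
elements and lies in $S^{2n+4kM+2}=S^{2n+b}$. Hence
$$\beta_{2n+b}\ge|A_0|\,|B|\ge|B|^2/N\ge\beta_n^2/(4N),$$
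which is \eqref{double}.

\smallskip
Finally, put $n_i=2^i(n+b)-b$, so that $n_0=n$ and $n_{i+1}=2n_i+b$. By
\eqref{double} and induction, $\beta_{n_i}/C\ge(\beta_n/C)^{2^i}$. Taking
$2^i$-th roots and letting $i\to\infty$, we get $e(G,S)^{n+b}\ge\beta_n/C$.
\qed

\end{document}
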